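\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HFD}{H_{\mathrm{FD}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\title[Property $\HFD$ by a dimension count]
{Slow entropy growth implies property $\HFD$:\\ a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozawa proved Gromov's polynomial growth theorem by showing that a finitely
generated group with slow entropy growth has Shalom's property $\HFD$.
We give a short, self-contained proof of Ozawa's theorem that uses no tensor
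products, spectral theory or ergodic theorem. We show directly that the
Lipschitz harmonic functions form a finite-dimensional space, so that every
harmonic cocycle has finite-dimensional span.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a group $G$ whose support $S$ is finite
and generates $G$. Let $X_n=s_1\cdots s_n$ be the random walk with independent
steps of law $\mu$. Its law is $p_n=\mu^{*n}$, and its entropy is
$H_n=-\E\log p_n(X_n)$. Put
\[
c(\mu)=\liminf_n\, n(H_{n+1}-H_n)=\liminf_n\, n(H_n-H_{n-1}).
\]
The group has \emph{slow entropy growth} if $c(\mu)<\infty$ for some such $\mu$
that is symmetric and has $\mu(e)>0$. Summing the increments shows that
$c(\mu)\le\liminf H_n/\log n$. Since $H_n\le\log|S^n|$, groups of weakly
polynomial growth have slow entropy growth.

Let $\pi$ be a unitary representation of $G$ on a Hilbert space $\cH$.
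A \emph{cocycle} is a map $b\colon G\to\cH$ with $b(gx)=b(g)+\pi_gb(x)$, and a
\emph{coboundary} is a cocycle of the form $g\mapsto\xi-\pi_g\xi$.
The reduced cohomology $\overline{H^1}(G,\pi)$ is the space of cocycles modulo
pointwise limits of coboundaries. The group has \emph{property $\HFD$}
\cite{Sh} if every $\pi$ with $\overline{H^1}(G,\pi)\ne0$ has a nonzero
finite-dimensional invariant subspace.

\begin{theorem}[Ozawa \cite{Oz}]\label{thm:main}
A finitely generated group with slow entropy growth has property $\HFD$.
\end{theorem}

By an observation of Shalom \cite[\S6.7]{Sh}, this implies Gromov's theorem
\cite{Gr}.

\subsection*{Known proofs}
The simplest proof I know of is Ozawa's. It has three parts.
\begin{enumerate}
\item[(i)] Reduced cohomology classes are represented by harmonic cocycles.
\item[(ii)] The gradient of a harmonic function is controlled by its second
moment along the walk and the entropy increment.
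\item[(iii)] If $b$ is a harmonic cocycle and $\pi$ has no nonzero
finite-dimensional invariant subspace, then $\E|\ip{b(X_n),\xi}|^2=o(n)$.
\end{enumerate}
Part (iii), inspired by Chifan and Sinclair \cite{CS}, is the central lemma.
One identifies $\cH\otimes\bar\cH$ with the Hilbert--Schmidt operators and uses
the spectral theorem for compact operators to see that $\pi\otimes\bar\pi$ has
no nonzero invariant vector. By strict convexity, $1$ is then not an eigenvalue
of $T=\sum_s\mu(s)\,\pi_s\otimes\bar\pi_s$. The spectral theorem for $T$, or
the mean ergodic theorem, finishes the argument.

The later criteria for $\HFD$ due to Erschler and Ozawa \cite{EO} build on the
same tensor-square argument. Another route to Theorem~\ref{thm:main} goes
through Blachar's theorem on entropy doubling \cite[Theorem 1.1]{Bl}, which
implies that groups with slow entropy growth are virtually nilpotent. That
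theorem rests on the Breuillard--Green--Tao structure theorem for approximate
groups.

\subsection*{What is new}
We dispense with (iii) and all the operator theory behind it.
For $f\colon G\to\R$ write
\[
Pf(g)=\sum_{s\in S}\mu(s)f(gs),\qquad \partial_sf(g)=f(gs)-f(g).
\]
Call $f$ \emph{harmonic} if $Pf=f$, and \emph{Lipschitz} if $\partial_sf$ is
bounded for each $s\in S$. Let $\cL$ be the real vector space of Lipschitz
harmonic functions with $f(e)=0$. The new observation is that (ii) alone gives
the following statement, of which Theorem~\ref{thm:main} is a quick
consequence. The measure $\mu$ need not be symmetric here, and $\mu(e)$ may
be zero.

\begin{theorem}\label{thm:dim}
If $c(\mu)<\infty$, then $\cL$ is finite-dimensional.
\end{theorem}

The idea is to use (ii) twice. The first use shows that bounded harmonic
functions are constant. This forces the asymptotic variance of $f(gX_n)$, for
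$f\in\cL$, to be independent of the starting point $g$. The second use shows
that this variance dominates the squared gradient of $f$ at every point. But
the variance is itself an average of the squared gradient, and this bounds the
dimension.

The tools are the inequalities of Jensen and Cauchy--Schwarz, the
Bolzano--Weierstrass theorem, and an orthonormal basis of a finite-dimensional
space. The only infinite-dimensional fact needed is the one behind (i): a
proper closed subspace of a Hilbert space has a nonzero orthogonal vector.
The complete proof is Section~\ref{sec:proof}.

The argument also yields more than (i)--(iii). It shows that each harmonic
cocycle spans a finite-dimensional space, with a uniform bound on the
dimension, instead of only finding a finite-dimensional subrepresentation.
It also reproves the Lipschitz case of Kleiner's finite-dimensionality theorem
for groups of polynomial growth \cite{Kl} (see also \cite{ST}), without
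Poincar\'e inequalities or coverings. The statement of Theorem~\ref{thm:dim}
for symmetric $\mu$ can be deduced from \cite{Bl} and Kleiner's theorem; the
contribution here is the direct proof. Section~\ref{sec:sharp}, which is not
needed for either theorem, refines it to the sharp bound $\dim\cL\le2c(\mu)$.
I have not seen this bound stated before.

\subsection*{Borrowed ideas}
Part (i) goes back to Guichardet \cite{Gu}, and we prove it as in \cite{Oz}.
Inequalities of type (ii) are due to Erschler and Karlsson \cite{EK} and to
Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY1},
\cite[Proposition 16]{BDKY2}. They quantify Avez's theorem that sublinear
entropy forces bounded harmonic functions to be constant. The lemma below is a
version of them. Counting harmonic functions of linear growth by means of an
inner product defined at infinity is an idea from the theory of manifolds of
nonnegative Ricci curvature; see Li and Tam \cite{LT}, and
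\cite[\S5]{HKX}. In our argument entropy plays the role of curvature.

\section{The proof}\label{sec:proof}

All random variables below take finitely many values, and $0\log0=0$.
If $f$ is harmonic, then $f(gX_n)$ is a martingale with mean $f(g)$. Denote its
variance by
\[
v_n^f(g)=\E\bigl[(f(gX_n)-f(g))^2\bigr].
\]

\begin{lemma}
For every harmonic $f$ and all $g\in G$, $s\in S$ and $n\ge1$,
\[
\mu(s)^2\,|\partial_sf(g)|^2\le2(H_n-H_{n-1})\,v_n^f(g).
\]
\end{lemma}

\begin{proof}
The random variable
\[
\theta_s=\Prob(X_1=s\mid X_n)=\frac{\mu(s)\,p_{n-1}(s^{-1}X_n)}{p_n(X_n)}
\]
lies in $[0,1]$ and has mean $\mu(s)$. Since $X_1^{-1}X_n$ has law $p_{n-1}$,
\begin{equation}\label{eq:ent}
\sum_s\E[\theta_s\log\theta_s]=\E\log\theta_{X_1}=-H_1-H_{n-1}+H_n.
\end{equation}
The function $t\log t-t^2/2$ is convex on $[0,1]$, so Jensen's inequality gives
\[
\frac12\sum_s\Var\theta_s
\le\sum_s\bigl(\E[\theta_s\log\theta_s]-\mu(s)\log\mu(s)\bigr)=H_n-H_{n-1}.
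\]
The variable $Y=f(gX_n)-f(g)$ is a function of $X_n$. By harmonicity, $\E Y=0$
and $\E[Y\mid X_1=s]=\partial_sf(g)$. Hence
\begin{equation}\label{eq:cov}
\mu(s)\,\partial_sf(g)=\E[\mathbf 1_{\{X_1=s\}}Y]=\E[\theta_sY]
=\Cov(\theta_s,Y),
\end{equation}
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Since $c(\mu)<\infty$, the lemma provides a constant $C>0$ and an infinite set
$N$ of positive integers such that every harmonic $f$ satisfies
\begin{equation}\label{eq:grad}
|\partial_sf(g)|^2\le C\,v_n^f(g)/n\qquad(g\in G,\ s\in S,\ n\in N).
\end{equation}
If $f$ is bounded, the right side tends to $0$. Thus \emph{bounded harmonic
functions are constant}.

Let $V\subset\cL$ be a subspace of finite dimension $d$. We show that $d\le C$.
For $f\in V$, the function $v_1^f=\sum_s\mu(s)|\partial_sf|^2$ is bounded.
Martingale increments are orthogonal, so
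\begin{equation}\label{eq:var}
v_n^f=v_1^f+Pv_1^f+\dots+P^{n-1}v_1^f.
\end{equation}
It follows that
\begin{equation}\label{eq:bounds}
0\le v_n^f\le n\|v_1^f\|_\infty,\qquad
|Pv_n^f-v_n^f|=|P^nv_1^f-v_1^f|\le\|v_1^f\|_\infty.
\end{equation}
For each $g$, the maps $f\mapsto v_n^f(g)/n$ therefore form a bounded sequence
of quadratic forms on the finite-dimensional space $V$. As $G$ is countable, we
may shrink $N$ so that they converge along $N$ for every $g$.
By \eqref{eq:bounds}, for each $f\in V$ the limit is a bounded harmonic
function of $g$. Hence
\[
Q(f)=\lim_{n\in N}v_n^f(g)/n
\]
\emph{does not depend on $g$}, and \eqref{eq:grad} gives
\begin{equation}\label{eq:sup}
|\partial_sf(g)|^2\le C\,Q(f)\qquad(f\in V,\ g\in G,\ s\in S).
\end{equation}

If $Q(f)=0$, then $f$ is constant by \eqref{eq:sup}, so $f=f(e)=0$. Thus the
quadratic form $Q$ makes $V$ a Euclidean space. Let $f_1,\dots,f_d$ be an
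orthonormal basis. By \eqref{eq:sup}, each linear functional
$f\mapsto\partial_sf(g)$ has squared norm at most $C$; that is,
\begin{equation}\label{eq:basis}
\sum_{i=1}^d|\partial_sf_i(g)|^2\le C\qquad(g\in G,\ s\in S).
\end{equation}
Averaging over $s$ gives $\sum_iv_1^{f_i}\le C$ everywhere. By \eqref{eq:var},
\begin{equation}\label{eq:count}
d=\sum_iQ(f_i)=\lim_{n\in N}\frac1n\sum_iv_n^{f_i}(e)
\le\sup_{g}\sum_iv_1^{f_i}(g)\le C.
\end{equation}
Since $C$ does not depend on $V$, we conclude that $\dim\cL\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be symmetric with $c(\mu)<\infty$, and suppose that
$\overline{H^1}(G,\pi)\neq0$. Every cocycle satisfies $b(e)=0$,
$b(s^{-1})=-\pi_s^{-1}b(s)$, and $\|b(g)\|\le|g|\max_{s\in S}\|b(s)\|$, where
$|g|$ is the word length. So the cocycles form a Hilbert space under the inner
product $\sum_s\mu(s)\ip{b(s),b'(s)}$, and convergence in this space is
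pointwise convergence. By hypothesis the coboundaries are not dense, so some
cocycle $b\ne0$ is orthogonal to all of them. For every $\xi\in\cH$, the
symmetry of $\mu$ gives
\[
0=\sum_s\mu(s)\ip{b(s),\xi-\pi_s\xi}
=\sum_s\mu(s)\ip{b(s)+b(s^{-1}),\xi}
=2\Bigl\langle\sum_s\mu(s)b(s),\xi\Bigr\rangle .
\]
Thus $b$ is harmonic: $\sum_s\mu(s)b(s)=0$.

Let $W\neq0$ be the real linear span of $b(G)$. It is $\pi(G)$-invariant,
because $\pi_gb(x)=b(gx)-b(g)$. For $\xi\in W$ put $f_\xi(g)=\re\ip{b(g),\xi}$.
Then $f_\xi(e)=0$, and $\partial_sf_\xi(g)=\re\ip{\pi_gb(s),\xi}$ is bounded
and has $\mu$-average zero in $s$. So $f_\xi\in\cL$. The real-linear map
$\xi\mapsto f_\xi$ is injective on $W$: if $f_\xi=0$, then $\re\ip{w,\xi}=0$
for all $w\in W$, including $w=\xi$. By Theorem~\ref{thm:dim},
\[
\dim_\R W\le\dim\cL<\infty .
\]
Hence $W+iW$ is a nonzero finite-dimensional invariant subspace of $\cH$.
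\end{proof}

\section{Complement: the sharp constant}\label{sec:sharp}

\begin{proposition}
For every finitely supported generating probability measure $\mu$ on $G$,
\[
\dim\cL\le2c(\mu).
\]
Equality holds when $G=\Z^d$ and $\mu$ is symmetric.
\end{proposition}

We use one further standard fact, the Azuma--Hoeffding inequality. A real
martingale with $M_0=0$ and increments bounded in absolute value by $C$
satisfies $\Prob(|M_n|\ge t)\le2\exp(-t^2/(2nC^2))$. In particular
$\E|M_n|^3=O(n^{3/2})$.

\begin{proof}
We may assume $c(\mu)<\infty$. In the proof of Theorem~\ref{thm:dim}, choose
$N$ so that $n(H_n-H_{n-1})\to c(\mu)$ along $N$. Put
$F=(f_1,\dots,f_d)\colon G\to\R^d$. Fix $g\in G$ and let $w_s=\partial_sF(g)$.
By \eqref{eq:count}, it suffices to show that
$\sum_s\mu(s)|w_s|^2\le2c(\mu)$.

Fix $s$. By \eqref{eq:basis}, the martingale $M_n=\ip{w_s,F(gX_n)-F(g)}$ has
increments bounded by $C$. So $u_s=M_n/n$ satisfies
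\[
\E u_s=0,\qquad |u_s|\le C,\qquad \E|u_s|^3=O(n^{-3/2}).
\]
Moreover $n\,\E u_s^2\to Q(\ip{w_s,F})=|w_s|^2$ along $N$. By Taylor's formula,
$n\,\E[\exp(u_s)-1]\to|w_s|^2/2$ along $N$.

Let $r_s=\theta_s/\mu(s)$. Then $\E r_s=1$, and \eqref{eq:cov} applied to
$f=\ip{w_s,F}$ gives $\E[r_su_s]=|w_s|^2/n$. For $r\ge0$ and $u\in\R$ we have
$r\log r\ge ru+r-\exp(u)$. (For $r>0$, this is $\log t\le t-1$ at
$t=\exp(u)/r$.) Together with \eqref{eq:ent}, this yields
\[
n(H_n-H_{n-1})=n\sum_s\mu(s)\,\E[r_s\log r_s]
\ge\sum_s\mu(s)\bigl(|w_s|^2-n\,\E[\exp(u_s)-1]\bigr).
\]
Letting $n\to\infty$ in $N$ gives $c(\mu)\ge\frac12\sum_s\mu(s)|w_s|^2$, as
required.

Now let $\mu$ be symmetric on $\Z^d$. The $d$ coordinate functions lie in
$\cL$, and $\E|X_n|^2=n\,\E|X_1|^2$ for the Euclidean norm. By Jensen's
inequality,
\[
H_n-\E|X_1|^2=\E\log\frac{\exp(-|X_n|^2/n)}{p_n(X_n)}
\le\log\sum_{x\in\Z^d}\exp(-|x|^2/n)=\frac d2\log n+O(1).
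\]
Hence $c(\mu)\le d/2$, and so $d\le\dim\cL\le2c(\mu)\le d$.
\end{proof}

\end{document}
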